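# Cup Product Persistence in Matrix Multiplication Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Persistent cup modules record multiplicative information that the ordinary barcode misses, but they have been more expensive to compute. For a filtered $d$-complex with $n$ simplices, Dey and Rathod compute the barcodes of all persistent $k$-cup modules in $O(dn^4)$ time. We give a Monte Carlo algorithm that takes $O(dn^\omega)$ time over any field, where $\omega>2$ is any feasible exponent for matrix multiplication. This is $O(dn^3)$ with schoolbook multiplication and $O(n^{9/4+\varepsilon})$ with the current bound on $\omega$. The same exponent holds for partition modules, relative cup modules and persistent cup-length, and any smaller exponent for cup modules would carry over to ordinary persistence. We also give a deterministic algorithm that takes $O(n^{25/8+\varepsilon})$ time.

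## 1 Introduction

The barcode of a filtration with $n$ simplices can be computed in $O(n^\omega)$ time, the cost of multiplying two $n\times n$ matrices [14, 15]. The barcode treats cohomology as a graded vector space and ignores the cup product. It is natural to ask whether persistent invariants that use the product can be computed equally fast.

Yarmola [19] made an early study of products in persistence. Contessoto, Mémoli, Stefanou and Zhou [8] introduced the persistent cup-length and the persistent $k$-cup modules, which were developed further in [13]. Dey and Rathod [10] showed that all $k$-cup barcodes of a filtered $d$-complex can be computed over $\mathbb Z_2$ in $O(dn^4)$ time. They also introduced partition modules and computed them in $O(c(d)n^4)$ time, with $c(d)$ subexponential in $d$. To our knowledge, these are the best bounds to date.

The algorithm of [10] tests up to $\Theta(n^2)$ products for linear independence, although a cup module has at most $n$ bars. One would like to test only $O(n)$ random products instead. The difficulty is that we do not know in advance at which indices they are needed.

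**Example 1.** Let $G$ be a wedge of $r$ circles with base point $x$, and let $S^1$ be the boundary of a triangle. Filter $G\times S^1$ in any way, and then add a triangle that fills $\{x\}\times S^1$. In the final complex, every class of degree one is pulled back from $G$, so all products of positive-degree classes vanish. Removing the last triangle creates one cohomology class and $r=\Theta(n)$ independent products.

In Section 3, we sample products adaptively and move to the next index only when a randomized test finds nothing missing. Each sample then depends on all earlier tests. We show that both the sampling and the tests can still be batched into matrix products. In Section 4, we deduce our main result, an $O(dn^\omega)$ algorithm for all $k$-cup modules (Theorem 8). We extend it to partition modules and relative modules, and compute the persistent cup-length in $O(n^\omega)$ time. We also reduce ordinary persistence to the $2$-cup module. Section 5 gives slower algorithms that use no randomness.

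Several ingredients come from earlier work. Random products are used to span componentwise products of linear codes; see [9] and [4, Section 6.1]. Testing with random linear forms goes back to Freivalds [12]. Our membership test is in the spirit of the independence oracles and online inversion of Storjohann and Yang [17, 18], and batching along a binary tree is used for persistence in [14, 15]. Proposition 3 is a form of image persistence [5, 6], proved by the rank argument behind the pairing lemma of [7].

## 2 Background and preliminaries

We fix a field $\mathbb F$ and count each field operation as one step. The setting of [10] is $\mathbb F=\mathbb Z_2$. We write $[n]=\{1,\dots,n\}$. A *random bit* is a uniform element of $\{0,1\}\subseteq\mathbb F$, and distinct random bits are independent.

### 2.1 Persistent cup modules

Let $\emptyset=K_0\subset K_1\subset\dots\subset K_n=K$ be a filtration of a $d$-dimensional simplicial complex, with $K_i\setminus K_{i-1}=\{\sigma_i\}$. A $d$-simplex has $2^{d+1}-1$ faces, so $d=O(\log n)$.

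We identify the cochain space $\mathsf C=\mathsf C^*(K)$ with $\mathbb F^n$ through the basis $\sigma_1^*,\dots,\sigma_n^*$, and order the vertices by their appearance. The cup product of two cochains, not necessarily homogeneous, is
$$(u\smile v)([x_0,\dots,x_q])=\sum_{j=0}^q u([x_0,\dots,x_j])\,v([x_j,\dots,x_q]).\tag{1}$$
Once the faces in (1) have been tabulated, a product takes $O(dn)$ time.

The *persistent $k$-cup module* $V^k$ is the submodule of $\mathsf H^*(K_\bullet)$ in which $V^k_i$ is spanned by the products of $k$ classes of positive degree. For a partition $\lambda=(s_1,\dots,s_k)$ into positive parts, the *partition module* $V^\lambda$ is spanned by the products whose $j$-th factor has degree $s_j$. The *relative* versions use $\mathsf H^*(K,K_\bullet)$ instead.

In all cases the structure maps go from index $b$ to index $a\le b$. We write bars as $(j,i]$ with $-1\le j<i\le n$. The rank of $V_b\to V_a$ is the number of bars with $j<a\le b\le i$, and these ranks determine the barcode.

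### 2.2 Matrix computations

Throughout, $\omega\in(2,3]$ is a constant such that $n\times n$ matrices can be multiplied in $O(n^\omega)$ time. Inverses and kernels can then be computed within the same bound. For $\kappa\ge1$, let $\omega(\kappa)\ge1+\kappa$ be the infimum of the feasible exponents for multiplying an $n\times n$ matrix by an $n\times\lceil n^\kappa\rceil$ matrix.

OpenAI [16] proved $\omega(1)\le9/4$ over $\mathbb C$. By Amanov, van den Berg and Zuiddam [3, Theorems 1.1 and 1.2], over every field,
$$\omega(\kappa)\le1+\kappa+\frac1{4\kappa}.\tag{2}$$
We use these recent preprints only for numerical values. With the earlier bounds of [2], our exponents $9/4$, $8/3$ and $25/8$ become $2.372$, $2.795$ and $3.251$.

The *column rank profile* of a matrix is the set of columns that are not in the span of the columns to their left.

**Fact 1** (Dumas, Pernet and Sultan [11]). *For every $r\times c$ matrix $M$, there is a unique $0/1$ matrix with at most one $1$ in each row and column whose leading submatrices have the same ranks as those of $M$. This* rank profile matrix *can be computed deterministically in $O(rc\min(r,c)^{\omega-2})$ time. Its nonzero columns give the column rank profile of $M$.*

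### 2.3 Flags

A *flag* $A$ is a chain $A_n\subseteq A_{n-1}\subseteq\dots\subseteq A_0$ of subspaces of $\mathsf C$. We describe flags by vectors or linear forms with labels in $\{-1,\dots,n\}$.

- Labelled vectors *generate* $A$ if each $A_i$ is spanned by those with label $\ge i$. Linearly independent generators form an *adapted basis*.
- Labelled linear forms are *equations* for $A$ if each $A_i$ is the common kernel of those with label $<i$.

Descriptions of size $O(n)$ can be converted into each other in $O(n^\omega)$ time. Given generators, sort them by decreasing label and keep the column rank profile. This is an adapted basis. Complete it to a basis of $\mathsf C$ by standard vectors labelled $-1$. The dual basis, with the same labels, is a set of equations. Conversely, given equations, sort them by increasing label and keep the column rank profile. Complete them by forms labelled $n$ and take the dual basis.

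Let $\mathsf N_i$ be the space of cochains that vanish on $K_i$. We define flags $\mathsf Z$ and $\mathsf B$ by
$$\begin{aligned}
\mathsf Z_i&=\delta^{-1}(\mathsf N_i), & \mathsf B_i&=\delta\mathsf C+\mathsf N_i &&\text{in the absolute case},\\
\mathsf Z_i&=\mathsf N_i\cap\ker\delta, & \mathsf B_i&=\delta\mathsf N_i &&\text{in the relative case}.
\end{aligned}$$
In the absolute case, these are the preimages of the cocycles and coboundaries of $K_i$ under the surjective ring map $\mathsf C\to\mathsf C^*(K_i)$. In the relative case, they are the relative cocycles and coboundaries.

In both cases we therefore have a multiplicative, degree-preserving surjection $\pi_i$ from $\mathsf Z_i$ onto the cohomology at index $i$, with kernel $\mathsf B_i$. The structure maps are induced by the inclusions $\mathsf Z_b\subseteq\mathsf Z_a$. Everything below applies to both cases.

Let $\mathsf Z^q$ and $\mathsf Z^+$ be the parts of $\mathsf Z$ of degree $q$ and of positive degree.

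**Lemma 2.** *An adapted basis and equations for any one of $\mathsf Z^+$, $\mathsf Z^q$ and $\mathsf B$ can be computed in $O(n^\omega)$ time. The equations for $\mathsf B$ can be taken to be a homogeneous basis of the dual of $\mathsf C$.*

*Proof.* In the absolute case, $\mathsf Z$ has the equations $c\mapsto(\delta c)(\sigma_j)$, labelled $j-1$. The flag $\mathsf B$ is generated by the $\delta\sigma_j^*$, labelled $n$, and the $\sigma_j^*$, labelled $j-1$.

In the relative case, $\mathsf Z$ has the equations $c\mapsto(\delta c)(\sigma_j)$, labelled $-1$, and $c\mapsto c(\sigma_j)$, labelled $j-1$. The flag $\mathsf B$ is generated by the $\delta\sigma_j^*$, labelled $j-1$.

To exclude a degree, add the equations $c\mapsto c(\sigma)$, labelled $-1$, for the simplices of that dimension. Now apply the conversions above. The generators of $\mathsf B$ are homogeneous, and hence so are the completed basis and its dual. ∎

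## 3 Algorithm: barcode of the persistent cup module

The *product* of two flags is the flag
$$(A\cdot A')_i=\operatorname{span}\{u\smile v\mid u\in A_i,\ v\in A'_i\}.$$
Since $\pi_i$ is multiplicative and surjective, $V^2_i=\pi_i((\mathsf Z^+\cdot\mathsf Z^+)_i)$. We can thus multiply flags in the fixed algebra $\mathsf C$ and deal with coboundaries afterwards. We begin with the second task.

### 3.1 Rank functions and barcodes

**Proposition 3.** *Let $P$ be a flag of graded subspaces $P_i\subseteq\mathsf Z_i$, and let $V_i=\pi_i(P_i)$. Given an adapted basis of $P$, the barcodes of $V$ in all degrees can be computed deterministically in $O(n^\omega)$ total time.*

*Proof.* Fix a degree $q$, and let $n_q$ be the number of $q$-simplices. Form the matrix $M$ with entries $z(p)$. Its rows are the $n_q$ equations $z$ for $\mathsf B$ of degree $q$, sorted by increasing label. Its columns are the basis vectors $p$ of $P$, sorted by decreasing label.

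For $a\le b$, the rows with label $<a$ and the columns with label $\ge b$ form a leading submatrix. The degree-$q$ components of these columns span $P^q_b$, and the common kernel of these rows in $\mathsf C^q$ is $\mathsf B^q_a$. So the submatrix has rank
$$\dim P_b^q/(P_b^q\cap\mathsf B_a^q),$$
which is the rank of $V_b\to V_a$ in degree $q$.

For every $1$ in the rank profile matrix of $M$, with row label $j$ and column label $i$, output the interval $(j,i]$ if $j<i$. By Fact 1, the rank above is the number of output intervals with $j<a\le b\le i$. Hence the output is the barcode in degree $q$. The total time is $\sum_qO(n\,n_q^{\omega-1})=O(n^\omega)$. ∎

### 3.2 Sampling products

Suppose that we are given adapted bases of flags $A$ and $A'$. Merge them into one list of length $m\le2n$, sorted by decreasing label; we may assume $m\ge1$. Write the $t$-th entry as a pair $(u_t,v_t)$, where $v_t=0$ for a vector $u_t$ from $A$, and $u_t=0$ for a vector $v_t$ from $A'$. Put
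$$U_t=\operatorname{span}\{u_j\smile v_h\mid j,h\le t\}.$$
Then $(A\cdot A')_i=U_t$, where $t$ is the number of entries with label $\ge i$. We call $t$ a *stage*.

A *random product at stage $t$* is a vector
$$\Big(\sum_j x_ju_{t_j}\Big)\smile\Big(\sum_j y_jv_{t_j}\Big)\in U_t,$$
where the $x_j,y_j$ are random bits and $t_1,t_2,\dots$ is any finite sequence whose set of values is $[t]$.

**Lemma 4.**

(a) *If a subspace $W$ does not contain $U_t$, then a random product at stage $t$ lies outside $W$ with probability at least $1/4$.*

(b) *A matrix $R$ of random bits with $h$ rows is injective on a fixed subspace of dimension $e$, except with probability at most $2^{e-h}$.*

*Proof.* (a) Choose a linear form that vanishes on $W$ but not on $U_t$. Its value on the random product is $x^TGy$ for a nonzero matrix $G$. A nonzero linear form in random bits is nonzero with probability at least $1/2$. Apply this to a nonzero row of $G$, and then to $x\mapsto x^T(Gy)$.

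(b) Take a reduced echelon basis $f_1,\dots,f_e$ of the subspace, and fix the columns of $R$ outside the pivot positions. Then $Rf_1,\dots,Rf_e$ are independent random vectors, each uniform on a translate of $\{0,1\}^h$. An affine subspace of dimension $j-1$ projects injectively onto some $j-1$ coordinates, so it contains at most $2^{j-1}$ points of $\{0,1\}^h$. Thus $Rf_j$ lies in the span of its predecessors with probability at most $2^{j-1-h}$. Sum over $j$. ∎

Let $L=\lceil n^{\omega/2-1}\rceil$, and let $T$ be the least power of two with $T\ge16n$. The algorithm runs for at most $T$ rounds and draws one random product $p_s$ in round $s$. Let $W_s=\operatorname{span}\{p_1,\dots,p_s\}$.

To decide whether the current stage is finished, the algorithm tests whether $L$ further random products, called *probes*, lie in $W_{s-1}$. The test uses a matrix $Y_s$ with $L+1$ rows that annihilates $W_{s-1}$. We construct $Y_s$ in Lemma 6.

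**Algorithm** FlagProduct$(A,A')$

- Step 1. For each $\ell\in[L]$, draw random bits $x_{\ell j},y_{\ell j}$ for $j\in[m]$. Using running sums, compute the probes
$$w_{t,\ell}=\Big(\sum_{j\le t}x_{\ell j}u_j\Big)\smile\Big(\sum_{j\le t}y_{\ell j}v_j\Big),\qquad t\in[m].$$
- Step 2. Draw $T\times T$ matrices $X,X'$ of random bits and set $t:=1$. For $s:=1$ to $T$ do
  - Step 2.1. Set $t_s:=t$ and $p_s:=\big(\sum_{j\le s}X_{sj}u_{t_j}\big)\smile\big(\sum_{j\le s}X'_{sj}v_{t_j}\big)$.
  - Step 2.2. If $Y_sw_{t,\ell}=0$ for all $\ell\in[L]$, set $t:=t+1$.
  - Step 2.3. If $t>m$, leave the loop.
- Step 3. Give each $p_s$ the label of the $t_s$-th list entry. Return an adapted basis of the flag that these vectors generate.

### 3.3 Batching the rounds

The stage $t_s$ is known only after round $s-1$, so the sums in Step 2.1 and the matrices $Y_s$ must be computed online. For both we use the complete binary tree whose nodes are the dyadic intervals of $[T]$. Since $\omega>2$ and $T=O(n)$,
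$$\sum_{g=1,2,4,\dots,T}\frac Tg\cdot n\,g^{\omega-1}=O(n^\omega).\tag{3}$$

**Lemma 5.** *Let $X$ be a given $T\times T$ matrix, and let $f_1,\dots,f_T\in\mathbb F^n$ arrive one at a time. Each sum $\sum_{j\le s}X_{sj}f_j$ can be output before $f_{s+1}$ arrives, in $O(n^\omega)$ total time.*

*Proof.* Keep an accumulator for each $s$. When the last vector of a left child $J$ has arrived, add $\sum_{j\in J}X_{sj}f_j$ to the accumulator of every $s$ in the sibling of $J$. If $|J|=g$, this is a product of an $n\times g$ matrix with a $g\times g$ matrix, and it costs $O(ng^{\omega-1})$.

Each pair $j<s$ is handled exactly once, at its lowest common ancestor. So when $f_s$ arrives, only $X_{ss}f_s$ remains to be added. The time bound follows from (3). ∎

**Lemma 6.** *Let $p_1,\dots,p_T\in\mathbb F^n$ arrive one at a time. There is a randomized procedure that outputs, before each $p_s$ arrives, an $(L+1)\times n$ matrix $Y_s$ with $Y_sW_{s-1}=0$. It takes $O(n^\omega)$ total time. For every fixed input sequence, every $s$ and every fixed $w\notin W_{s-1}$,*
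$$\Pr[Y_sw=0]\le2^{1-L}\log_2T.$$

*Proof.* We assign to each node $J=\{r+1,\dots,r+|J|\}$ a matrix $Y_J$ that has at most $|J|+L$ rows and annihilates $W_r$. It is computed once $p_1,\dots,p_r$ are known. The root receives the $n\times n$ identity matrix.

Suppose that $J$ has left child $J'$ and right child $J''$, each of size $g$. Let $Q$ be a square matrix with kernel $\operatorname{span}\{Y_Jp_j\mid j\in J'\}$, and set
$$Y_{J'}=R'Y_J,\qquad Y_{J''}=R''QY_J.$$
Here $R'$ and $R''$ are fresh matrices of random bits with $g+L$ rows. Then $Y_{J'}$ annihilates $W_r$, and $Y_{J''}$ annihilates $W_{r+g}$. We output $Y_s=Y_{\{s\}}$.

The work at $J$ costs $O(n(g+L)^{\omega-1})$. By (3), the total is $O(n^\omega+n^2L^{\omega-1})$. This is $O(n^\omega)$ because $L^{\omega-1}\le L^2=O(n^{\omega-2})$.

For the probability bound, put $S_J=W_{r+|J|}+\mathbb Fw$, and call $J$ *faithful* if
$$\ker Y_J\cap S_J=W_r.$$
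The root is faithful. Condition on $Y_J$, and suppose that $J$ is faithful.

- We have $W_r\subseteq S_{J'}\subseteq S_J$, so $\ker Y_J\cap S_{J'}=W_r$ and $\dim Y_JS_{J'}\le g+1$. If $R'$ is injective on $Y_JS_{J'}$, then $J'$ is faithful.
- We have $S_{J''}=S_J$. A vector $f\in S_J$ satisfies $QY_Jf=0$ exactly when $f\in W_{r+g}+(\ker Y_J\cap S_J)=W_{r+g}$. So $\dim QY_JS_J\le g+1$. If $R''$ is injective on $QY_JS_J$, then $J''$ is faithful.

By Lemma 4(b), a given child of a faithful node fails to be faithful with probability at most $2^{1-L}$. The path from the root to $\{s\}$ has $\log_2T$ edges, and $Y_sw\ne0$ if that leaf is faithful. ∎

### 3.4 Correctness of Algorithm FlagProduct

**Theorem 7.** *FlagProduct runs in $O(n^\omega)$ time. It returns an adapted basis of $A\cdot A'$, except with probability $\exp(-\Omega(n^{\omega/2-1}))$.*

*Proof.* Lemma 6 concerns a fixed input sequence, whereas the vectors $p_s$ depend on the outcomes of earlier tests. We therefore first consider the *ideal run*, in which Step 2.2 uses the exact test $W_{s-1}=U_t$. This run depends only on $X$ and $X'$.

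The stage increases by at most one per round, so $p_s$ is a random product at stage $t_s$, and $W_s\subseteq U_{t_s}$. If the ideal run reaches $t>m$, then
$$\operatorname{span}\{p_s\mid t_s\le t\}=U_t\quad\text{for every }t\in[m],$$
and its output is correct.

Call a round *productive* if it increases the stage or the dimension of $W_s$. There are at most $m+n\le3n$ such rounds. By Lemma 4(a), every executed round is productive with probability at least $1/4$, conditionally on the earlier rounds. Since $3n\le3T/16$, Hoeffding's inequality shows that the ideal run fails to reach $t>m$ with probability at most
$$\Pr[\operatorname{Bin}(T,1/4)\le3n]\le e^{-T/128}\le e^{-n/8}.$$

Now fix $X$ and $X'$. This fixes the vectors $p_s$ of the ideal run, which we pad with zeros to length $T$. Let $Y_s$ be the matrices that Lemma 6 produces on this fixed sequence, and consider the test of Step 2.2 in a round $s$ of the ideal run.

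If $W_{s-1}=U_{t_s}$, then $Y_s$ annihilates every probe of stage $t_s$, so the test is right. Otherwise, by Lemma 4(a), one of these probes lies outside $W_{s-1}$, except with probability $(3/4)^L$. The probes are independent of the bits used in Lemma 6, so $Y_s$ annihilates the first such probe with probability at most $2^{1-L}\log_2T$.

If all these tests are right, induction on $s$ shows that the actual run coincides with the ideal run. The failure probability is therefore at most
$$e^{-n/8}+T\big((3/4)^L+2^{1-L}\log_2T\big)=\exp(-\Omega(L)).$$

*Time complexity.* Step 1 takes $O(dLn^2)$ time. Over all rounds, the sums in Step 2.1 take $O(n^\omega)$ time by Lemma 5, and the cup products take $O(dn^2)$. The matrices $Y_s$ take $O(n^\omega)$ by Lemma 6, and applying them to the probes takes $O(L^2n^2)$. Step 3 takes $O(n^\omega)$. Since $d=O(\log n)=O(L)$ and $L^2n^2=O(n^\omega)$, the total is $O(n^\omega)$. ∎

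## 4 Algorithm: barcodes of persistent $k$-cup modules

### 4.1 Cup, partition and relative modules

Let $c(d)$ be the total number of partitions of the integers $1,\dots,d$. An integer $q$ has at most $e^{\pi\sqrt{2q/3}}$ partitions, and $d=O(\log n)$. Hence $c(d)=n^{o(1)}$.

**Algorithm** FastCupPers$(K_\bullet)$

- Step 1. Compute an adapted basis of $P^{(1)}:=\mathsf Z^+$ and equations for $\mathsf B$.
- Step 2. For $k:=2$ to $d$ do
  - Step 2.1. Set $P^{(k)}:=$ FlagProduct$(P^{(k-1)},\mathsf Z^+)$.
  - Step 2.2. Output the barcodes obtained from $P^{(k)}$ by Proposition 3.

**Theorem 8.** *Let $K_\bullet$ be a filtration of a $d$-complex with $n$ simplices. Over any field, for absolute or relative cohomology, one can compute*

1. *the barcodes of the persistent $k$-cup modules, for all $k\in\{2,\dots,d\}$ and in all degrees, in $O(dn^\omega)$ time;*
2. *the barcodes of all partition modules in $O(c(d)n^\omega)$ time.*

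*The output is correct except with probability $\exp(-\Omega(n^{\omega/2-1}))$. In particular, for every $\varepsilon>0$, both tasks take $O(n^{9/4+\varepsilon})$ time, uniformly in $d$.*

*Proof.* Suppose that all calls to FlagProduct succeed. Then $P^{(k)}_i$ is spanned by the products of $k$ elements of $\mathsf Z_i^+$. It is a graded subspace of $\mathsf Z_i$, and $\pi_i(P^{(k)}_i)=V^k_i$. The first claim follows from Lemma 2, Proposition 3 and Theorem 7.

For $\lambda=(s_1,\dots,s_k)$, the flag $\mathsf Z^{s_1}\cdots\mathsf Z^{s_k}$ maps onto $V^\lambda$ in the same way. Process the partitions in order of their number of parts. Each flag with $k\ge2$ is then the product of $\mathsf Z^{s_k}$ with a flag already computed, so it costs one call to FlagProduct. This gives the second claim.

There are $n^{o(1)}$ calls, so a union bound gives the stated probability. For the last assertion, use (2) to choose $9/4<\omega<9/4+\varepsilon$. ∎

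### 4.2 Persistent cup-length

The *persistent cup-length* of $[a,b]$ is the largest number of positive-degree classes in the image of $\mathsf H^*(K_b)\to\mathsf H^*(K_a)$ whose product is nonzero [8]. In our notation, it is the largest $k$ with $P^{(k)}_b\not\subseteq\mathsf B_a$, or $0$ if there is no such $k$. We can decide this condition without computing $P^{(k)}$.

**Theorem 9.** *Given the output of Lemma 2, the persistent cup-length of all intervals can be computed in $n^2\log^{O(1)}n$ time, with error probability at most $n^{-\gamma}$ for any fixed $\gamma$. The total time is thus $O(n^\omega)$.*

*Proof.* Take a set $S$ of $2(d+1)$ elements of $\mathbb F$. If $\mathbb F$ is too small, pass to an extension with $O(d^2)$ elements, which can be constructed in time polynomial in $d$. This does not change inclusions between subspaces.

Let $\{f_j\}$ be the adapted basis of $\mathsf Z^+$, and let $\{z_j\}$ be the equations for $\mathsf B$. For $h\in[d]$, put
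$$\alpha_{h,b}=\sum_{\operatorname{label}(f_j)\ge b}x_{hj}f_j,\qquad\zeta_a=\sum_{\operatorname{label}(z_j)<a}y_jz_j.$$
The value $\zeta_a(\alpha_{1,b}\smile\dots\smile\alpha_{k,b})$ is a polynomial of degree at most $d+1$ in the variables $x_{hj},y_j$. Its coefficients are the values $z_j(f_{j_1}\smile\dots\smile f_{j_k})$, over the indices that occur in these sums. So it is a nonzero polynomial exactly when $P_b^{(k)}\not\subseteq\mathsf B_a$.

By the Schwartz–Zippel lemma, a uniform assignment from $S$ detects a nonzero polynomial of this degree with probability at least $1/2$. Thus $O(\log n)$ independent assignments decide all $O(dn^2)$ conditions correctly, except with probability $n^{-\gamma}$.

For each assignment, running sums give all the forms $\zeta_a$ and all the products $\alpha_{1,b}\smile\dots\smile\alpha_{k,b}$ in $O(d^2n^2)$ operations. After that, deciding one condition takes $O(n\log n)$ operations. For fixed $k$ and $b$, the condition is monotone in $a$, so binary search finds its threshold. These $O(dn)$ thresholds determine all cup-lengths. ∎

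### 4.3 Comparison with ordinary persistence

**Proposition 10.** *Computing the ordinary barcode of $K_\bullet$ reduces, in near-linear time, to computing two $2$-cup barcodes of filtrations with at most $6(d+1)n$ simplices.*

*Proof.* Degree zero is handled by union–find. The standard product triangulation of $K\times S^1$ has $6(q+1)$ simplices over each $q$-simplex of $K$, and it is filtered by the subcomplexes $K_i\times S^1$. Barcodes for this filtration can be read from any simplex-wise refinement.

By the Künneth formula, $\mathsf H^*(K_i\times S^1)=\mathsf H^*(K_i)\oplus\mathsf H^*(K_i)\theta$ naturally in $i$, where $\deg\theta=1$ and $\theta^2=0$. Squaring the part of positive degree gives
$$V^2(K_\bullet\times S^1)\cong V^2(K_\bullet)\oplus\mathsf H^{>0}(K_\bullet)\theta.$$
The difference of the two $2$-cup barcodes is therefore the barcode of $\mathsf H^{>0}(K_\bullet)$, shifted by one degree. ∎

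Since $d=O(\log n)$, any improvement of the exponent in Theorem 8 would also take ordinary persistence below matrix multiplication time.

## 5 Deterministic algorithms

The proof of Theorem 8 uses randomness only in its $n^{o(1)}$ calls to FlagProduct. We now replace these calls. We first show that elimination on a wide matrix benefits from rectangular matrix multiplication.

**Lemma 11.** *Fix $\kappa\ge1$ and $\tau>\omega(\kappa)$. If $r\le n$ and $c\le n^{\kappa+o(1)}$, then the column rank profile of an $r\times c$ matrix $M$ can be computed deterministically in $r\,n^{\tau-1+o(1)}$ time.*

*Proof.* We recursively compute the profile $J$ together with a row set $I$ for which $M[I,J]$ is invertible. This is immediate for one column. Otherwise, split $M=[M_1\mid M_2]$ into halves and compute $(I_1,J_1)$ for $M_1$. Then compute $(I_2,J_2)$ for
$$M_2'=M_2-M_1[\cdot,J_1]\;M_1[I_1,J_1]^{-1}\;M_2[I_1,\cdot].$$
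The linear map applied here to the columns of $M_2$ has the column space of $M_1$ as its kernel, so $J=J_1\cup J_2$. The rows $I_1$ of $M_2'$ vanish, so $I_2$ is disjoint from $I_1$. For $I=I_1\cup I_2$, column operations make $M[I,J]$ block triangular with invertible diagonal blocks.

Consider a call with $c'$ columns in which $\rho=|J_1|\ge1$. The inverse costs $O(\rho^\tau)$. Evaluate the products from right to left, in blocks of shape $\rho\times\rho$ by $\rho\times\lceil\rho^\kappa\rceil$. This costs
$$O\Big(\frac r\rho\Big(\frac{c'}{\rho^\kappa}+1\Big)\rho^\tau\Big)=O\big(rc'n^{\tau-1-\kappa}+r\rho^{\tau-1}\big).$$
A call with $\rho=0$ costs $O(rc')$. On each of the $O(\log n)$ levels, the numbers $c'$ sum to at most $c$, and the numbers $\rho$ sum to at most $r$. The bound follows. ∎

**Theorem 12.** *For every $\varepsilon>0$, all barcodes in Theorem 8 can be computed deterministically in $O(n^{\omega(2)+\varepsilon})$ time. By (2), this is $O(n^{25/8+\varepsilon})$.*

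*Proof.* To multiply two flags, form all products of their basis vectors in $O(dn^3)$ time. Label each product with the smaller label of its factors. These at most $n^2$ vectors generate the product flag. Sort them by decreasing label and apply Lemma 11 with $\kappa=2$. ∎

We can go below cubic time with one fixed string of bits that serves all inputs of a given size. Its existence follows from Adleman's counting argument [1].

**Theorem 13.** *For every $\varepsilon>0$, there is a deterministic $O(n^{8/3+\varepsilon})$ algorithm with the following property. For each $n$, there is a string of $n^{2+o(1)}$ bits with which it computes all barcodes in Theorem 8 correctly on every filtration of size $n$.*

*Proof.* Every simplex is a new vertex or the union of two earlier simplices. So there are at most $n^{2n}$ filtrations of size $n$, up to the names of the vertices. We fix the bits for the $n^{o(1)}$ flag products one product at a time. Once the earlier bits are fixed, the next product has at most $n^{2n}$ possible inputs.

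Use the notation of Section 3.2. Divide the stages into consecutive blocks of length $g=\lceil\sqrt n\rceil$, padding the list with zero pairs. Call the last stage of each block a *checkpoint*.

*At the checkpoints.* Form the vectors $w_{t,\ell}$ of Step 1 of FlagProduct, but only for checkpoints $t$, and for $\ell\in[N]$ with $N\ge8n$. By Lemma 4(a), the vectors of a checkpoint $t$ fail to span $U_t$ with probability at most
$$\Pr[\operatorname{Bin}(N,1/4)<n]\le e^{-N/32}.$$
For a suitable $N=O(n\log n)$, a union bound shows that some choice of the $O(nN)$ bits works for all checkpoints and all inputs. Fix such a choice.

Advancing the running sums across one block takes two products of shape $n\times g$ by $g\times N$. Cutting these into square blocks, we obtain all the vectors in $O(n^{(3+\omega)/2}\log n)$ time. This is $O(n^{8/3})$ for $\omega$ close to $9/4$.

Apply Lemma 11 with $\kappa=3/2$ to these $n^{3/2+o(1)}$ vectors, in order of their checkpoints. This gives a basis compatible with all checkpoint spaces. Complete it to a basis of $\mathsf C$ and compute the dual basis.

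*Between the checkpoints.* Consider a block $(t-g,t]$, and let $\rho_t=\dim U_t-\dim U_{t-g}$. Note that $\sum_t\rho_t\le n$. The dual basis contains $\rho_t$ forms that vanish on $U_{t-g}$ and give coordinates on $U_t/U_{t-g}$.

For each such form $z$ and each $j$ in the block, compute the linear forms $z(u_j\smile\cdot)$ and $z(\cdot\smile v_j)$. By (1), each takes $O(dn)$ time. Over all blocks there are $O(n^{3/2})$ of them. Evaluate them on all $u_h$ and $v_h$ by one matrix product of shape $O(n)\times n$ by $n\times O(n^{3/2})$.

For each block, we now know the coordinates in $U_t/U_{t-g}$ of the $O(n^{3/2})$ products $u_j\smile v_h$ with $t-g<\max(j,h)\le t$. Sort them by $\max(j,h)$ and select the column rank profile, using Lemma 11 with $r=\rho_t$. By induction over the blocks, the selected products with $\max(j,h)\le t'$ form a basis of $U_{t'}$ for every stage $t'$. They therefore give an adapted basis of the product flag.

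Since $\sum_t\rho_t\le n$ and $\omega(3/2)\le8/3$ by (2), all steps fit within the stated bound. ∎

## 6 Conclusion

With randomization, persistent cup modules, partition modules and their relative versions can be computed with the same exponent as the matrix multiplication algorithms for ordinary persistence. Proposition 10 shows that a smaller exponent would speed up ordinary persistence as well. It is not an unconditional lower bound.

We have not obtained a deterministic $O(n^\omega)$ algorithm. Our uniform deterministic exponent is $25/8$, and we do not know how to construct the bits of Theorem 13 efficiently. The obstacle appears even without a filtration: we do not know how to compute the span of the componentwise products of two subspaces of $\mathbb Z_2^n$ deterministically in $O(n^3)$ time.

## References

1. L. Adleman. Two theorems on random polynomial time. *FOCS*, 1978.
2. J. Alman, R. Duan, V. Vassilevska Williams, Y. Xu, Z. Xu and R. Zhou. More asymmetry yields faster matrix multiplication. *SODA*, 2025.
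3. A. Amanov, M. van den Berg and J. Zuiddam. Multiplying matrices via polynomials: exposition and barriers. arXiv:2610.30054, 2026.
4. É. Barelli and A. Couvreur. An efficient structural attack on NIST submission DAGS. arXiv:1805.05429, 2018.
5. U. Bauer and M. Schmahl. Efficient computation of image persistence. *SoCG*, 2023.
6. D. Cohen-Steiner, H. Edelsbrunner, J. Harer and D. Morozov. Persistent homology for kernels, images, and cokernels. *SODA*, 2009.
7. D. Cohen-Steiner, H. Edelsbrunner and D. Morozov. Vines and vineyards by updating persistence in linear time. *SoCG*, 2006.
8. M. Contessoto, F. Mémoli, A. Stefanou and L. Zhou. Persistent cup-length. *SoCG*, 2022. See also arXiv:2107.01553v3.
9. A. Couvreur, A. Otmani and J.-P. Tillich. Polynomial time attack on wild McEliece over quadratic extensions. arXiv:1402.3264, 2014.
10. T. K. Dey and A. Rathod. Cup product persistence and its efficient computation. *SoCG*, 2024. arXiv:2212.01633.
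11. J.-G. Dumas, C. Pernet and Z. Sultan. Fast computation of the rank profile matrix and the generalized Bruhat decomposition. *J. Symbolic Comput.* 83, 2017.
12. R. Freivalds. Probabilistic machines can use less running time. *IFIP Congress*, 1977.
13. F. Mémoli, A. Stefanou and L. Zhou. Persistent cup product structures and related invariants. *J. Appl. Comput. Topol.*, 2023.
14. N. Milosavljević, D. Morozov and P. Skraba. Zigzag persistent homology in matrix multiplication time. *SoCG*, 2011.
15. D. Morozov and P. Skraba. Persistent (co)homology in matrix multiplication time. arXiv:2412.02591.
16. OpenAI. An upper bound of 9/4 for the matrix multiplication exponent. Preprint, github.com/openai/math, October 2026.
17. A. Storjohann and S. Yang. Linear independence oracles and applications to rectangular and low rank linear systems. *ISSAC*, 2014.
18. A. Storjohann and S. Yang. A relaxed algorithm for online matrix inversion. *ISSAC*, 2015.
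19. A. Yarmola. *Persistence and computation of the cup product*. Honors thesis, Stanford University, 2010.
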